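\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\He}{\mathrm{Hess}(V)}
\newcommand{\Id}{\mathrm{Id}_n}

\begin{document}

\title{Elementary proofs of the dimensional logarithmic Sobolev, Talagrand and Brascamp-Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give short, self-contained proofs of the dimensional logarithmic Sobolev, Talagrand and Brascamp-Lieb inequalities of Bolley, Gentil and Guillin, and of their general convexity inequality. The tools are a map and a vector field, both built one coordinate at a time. The map is never differentiated, and the field is explicit. The Borell-Brascamp-Lieb inequality, the theory of optimal transport and elliptic equations are not needed.
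\end{abstract}

\section*{Introduction}

Let $d\mu=e^{-V}dx$ be a probability measure on $\R^n$, with $V$ of class $\mathcal C^2$. In~\cite{BGG}, F.~Bolley, I.~Gentil and A.~Guillin sharpened three classical inequalities for $\mu$ by terms which depend on $n$. Their main results read as follows.

\begin{itemize}
\item \emph{Logarithmic Sobolev inequality} \cite[Cor.~1.4]{BGG}. If $\He\ge R\,\Id$ with $R>0$, then
\begin{equation}\label{LS}
\Ent_\mu(f^2)\le n(s-1-\log s)+\frac1{2R}\int\big|(1-s)f\,\nabla V+2s\nabla f\big|^2d\mu
\end{equation}
for all $s>0$ and all compactly supported $\mathcal C^1$ functions $f\ge0$ with $\mu(f^2)=1$.

\item \emph{Talagrand inequality} \cite[Th.~2.1]{BGG}. Under the same assumption, every probability measure $\nu$ with finite second moment satisfies
\begin{equation}\label{T}
\frac R2W_2^2(\mu,\nu)\le\nu(V)-\mu(V)+n-n\exp\Big[\frac{\nu(V)-\mu(V)-H(\nu|\mu)}n\Big].
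\end{equation}

\item \emph{Brascamp-Lieb inequality} \cite[Th.~4.3]{BGG}. If $\He>0$, then
\begin{equation}\label{BL}
\Var_\mu(f)\le\int\nabla f\cdot\He^{-1}\nabla f\,d\mu-\int\frac{(f-\nabla f\cdot\He^{-1}\nabla V)^2}{n+\nabla V\cdot\He^{-1}\nabla V}\,d\mu
\end{equation}
for all compactly supported $\mathcal C^1$ functions $f$ with $\mu(f)=0$.
\end{itemize}

In~\cite{BGG}, inequality~\eqref{LS} comes from a general convexity inequality \cite[Th.~1.1]{BGG}. That inequality and~\eqref{BL} are obtained by expanding the Borell-Brascamp-Lieb inequality to the first and second order, and the control of each remainder takes an appendix. The proof of~\eqref{T} rests on the theorems of Brenier, Alexandrov and McCann.

Shorter arguments are available for close relatives of these results. Convexity inequalities of the same type are derived directly from the Brenier map in~\cite{BCFGG}, following D.~Cordero-Erausquin, B.~Nazaret and C.~Villani~\cite{CNV}. V.~H.~Nguyen~\cite{Ng} obtains dimensional variance inequalities by the $L^2$ method, after solving a Neumann problem. In both cases a substantial existence and regularity theorem is taken as input.

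The aim of this note is to do without any such input. We use only Fubini's theorem, integration by parts, dominated convergence, and the Jensen, Cauchy-Schwarz and arithmetic-geometric mean inequalities. The guiding idea, namely that a triangular matrix can often play the part of a symmetric one, is due to H.~Knothe~\cite{Kn} and is the basis of M.~Gromov's proof of the isoperimetric inequality~\cite{Gr}.

\bigskip
\noindent{\bf Plan of the paper and main results}
\smallskip

In Section~\ref{sec-LS} we prove one inequality for the Knothe map (Lemma~\ref{lem-map}), in a way which involves no derivative of the map and no Jacobian equation. The target density is thus allowed to be discontinuous, and we can truncate it instead of estimating remainders. The convexity inequality (under weaker hypotheses) and~\eqref{LS} follow in a few lines each, and so does~\eqref{T} in Section~\ref{sec-T}.

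Section~\ref{sec-BL} can be read on its own. There we run the $L^2$ method with an explicit triangular vector field in place of the gradient of the solution to an elliptic equation. This gives an exact formula for the deficit in the classical Brascamp-Lieb inequality, and then~\eqref{BL}, without any approximation.

All four statements are proved in the full generality of~\cite{BGG}. We do not revisit the other results of that paper (the $HWI$ inequality, the applications, and its Proposition~4.1).

\medskip
\noindent{\it Notation}: we write $\mu(f)=\int f\,d\mu$, $\Ent_\mu(f)=\int f\log f\,d\mu$ if $\mu(f)=1$, and $\Ent_{dx}(p)=\int p\log p\,dx$. The relative entropy is $H(\nu|\mu)=\Ent_\mu(d\nu/d\mu)$, or $+\infty$ if $\nu$ has no density. The quantity $W_2^2(\mu,\nu)$ is the infimum of $\mathbb E|X-Y|^2$ over pairs $(X,Y)$ with marginal laws $\mu$ and $\nu$. Finally $T\#p=q$ means that $q\,dx$ is the image of $p\,dx$ by the map $T$.

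\section{Logarithmic Sobolev inequalities}\label{sec-LS}

We shall often use that a $\mathcal C^1$ probability density $p$ with $x\cdot\nabla p\le0$ for large $|x|$ satisfies
\begin{equation}\label{dil}
-\int x\cdot\nabla p\,dx=n.
\end{equation}
Indeed $-\int_{|x|\le r}x\cdot\nabla p=n\int_{|x|\le r}p-r\int_{|x|=r}p$. The left-hand side is monotone for large $r$, and the last term tends to $0$ along a sequence $r\to\infty$ because $p$ is integrable.

\subsection{An inequality for the Knothe map}

\begin{lemma}\label{lem-map}
Let $p$ be a $\mathcal C^1$ probability density on $\R^n$ with $\int|\nabla p|\,dx<\infty$, and let $q$ be any Borel probability density vanishing outside a cube $[-r,r]^n$. Then there is a bounded Borel map $T$ such that $T\#p=q$ and
\begin{equation}\label{key}
-\int\nabla p\cdot T\,dx\ \ge\ n\int\Big(\frac p{q(T)}\Big)^{1/n}p\,dx.
\end{equation}
\end{lemma}

When $p\log p$ and $q\log q$ are integrable, Jensen's inequality for the exponential turns~\eqref{key} into
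\begin{equation}\label{keyent}
-\int\nabla p\cdot T\,dx\ \ge\ n\exp\Big[\frac{\Ent_{dx}(p)-\Ent_{dx}(q)}n\Big].
\end{equation}

\begin{proof}
{\bf 1. One variable.} Let $a$ and $b$ be probability densities on $\R$, with distribution functions $A$ and $B$. Assume that $b$ vanishes outside $[-r,r]$ and that $a$ is absolutely continuous with $a'\in L^1$, so that $a(\pm\infty)=0$. Let $\tau(t)$ be the smallest $y\in[-r,r]$ such that $B(y)=A(t)$. For $|y|\le r$ we have
\begin{equation}\label{level}
\tau(t)>y\iff A(t)>B(y),
\end{equation}
and in particular $\tau\#a=b$. Set
$$
\varphi(y)=-\int_{\{\tau>y\}}a'(t)\,dt,\qquad|y|\le r.
$$
By~\eqref{level} the domain of integration is an interval $(c,+\infty)$ with $c\in[-\infty,+\infty]$, so $\varphi(y)=a(c)\ge0$. If $y=\tau(t)$ and $a(t)>0$, then $c=t$, since $A$ is strictly increasing near $t$. Thus $\varphi(\tau)=a$ on $\{a>0\}$. Writing $\tau=-r+\int_{-r}^r1_{\{\tau>y\}}dy$ and using $\int a'=0$, we get by Fubini's theorem
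\begin{equation}\label{oned}
-\int a'\tau\,dt=\int_{-r}^r\varphi\,dy\ \ge\ \int_{\{b>0\}}\frac\varphi b\;b\,dy=\int\frac a{b(\tau)}\;a\,dt.
\end{equation}

{\bf 2. Several variables.} Let $p_k$ and $q_k$ be the integrals of $p$ and $q$ over the last $n-k$ variables, so that $p_0=q_0=1$. Suppose that $S=(T_1,\dots,T_{k-1})$ has been defined as a function of $u=(x_1,\dots,x_{k-1})$, with $S\#p_{k-1}=q_{k-1}$. For $p_{k-1}$-almost every $u$, both denominators in
$$
a_u(t)=\frac{p_k(u,t)}{p_{k-1}(u)},\qquad b_u(t)=\frac{q_k(S(u),t)}{q_{k-1}(S(u))}
$$
are positive and finite. For these $u$ let $T_k(u,\cdot)$ be the map $\tau$ associated with $a_u$ and $b_u$, and let $T_k=0$ otherwise. Then $T_k$ is Borel by~\eqref{level}, and $(S,T_k)\#p_k=q_k$ by Fubini's theorem. After $n$ steps we have the Knothe map $T$, with values in $[-r,r]^n$.

For almost every $u$, the functions $p(u,t,w)$ and $\partial_kp(u,t,w)$ are integrable in $(t,w)\in\R\times\R^{n-k}$. For such $u$, the function $p_k(u,\cdot)$ is absolutely continuous, with integrable derivative $\int\partial_kp(u,\cdot,w)\,dw$. We may therefore apply~\eqref{oned} to $a_u$ and $b_u$, multiply by $p_{k-1}(u)$ and integrate in $u$. (If $p_{k-1}(u)=0$, then $p$ and $\partial_kp$ vanish on the whole slice.) Since $T_k$ does not depend on $w$, this gives
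$$
-\int\partial_kp\;T_k\,dx\ge\int\lambda_k\,p\,dx,\qquad\text{where}\quad\lambda_k(x)=\frac{a_u(x_k)}{b_u(T_k(x))}.
$$
The product $\lambda_1\cdots\lambda_n$ telescopes to $p/q(T)$. We conclude by summing over $k$ and using $\sum_k\lambda_k\ge n(\lambda_1\cdots\lambda_n)^{1/n}$.
\end{proof}

\subsection{The general convexity inequality}

Let $W^*(y)=\sup_x\{x\cdot y-W(x)\}$ denote the Legendre transform of $W$.

\begin{thm}[Convexity inequality]\label{thm-conv}
Let $g$ be a positive $\mathcal C^1$ function and $W$ a Borel function on $\R^n$ such that
\begin{equation}\label{hyp}
\inf W>0,\qquad\int\frac{1+|\nabla g|}{g^{n+1}}\,dx<\infty
\end{equation}
and $\int g^{-n}dx=\int W^{-n}dx=1$. Then
\begin{equation}\label{conv}
\int\frac{W^*(\nabla g)}{g^{n+1}}\,dx\ge0.
\end{equation}
Moreover the integral vanishes for $g=W$ whenever $W$ is positive, convex and $\mathcal C^1$, with $\int W^{-n}dx=1$.
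\end{thm}

The integral is well defined in $(-\infty,+\infty]$, since $W^*\ge-W(0)$. The theorem contains \cite[Th.~1.1]{BGG}. There $W$ is $\mathcal C^1$ and positive with $W\ge c|x|^2$, while $c(1+|x|^2)\le g\le C(1+|x|^2)$ and $|\nabla g|\le C(1+|x|)$ for some $c,C>0$. In that case $\inf W>0$ and $(1+|\nabla g|)/g$ is bounded, so~\eqref{hyp} holds.

\begin{proof}
Let $0<\eta<\inf W$. The function $(W-\eta)^{-n}$ is bounded and its integral exceeds $1$, so there is a ball $K$ for which $q=(W-\eta)^{-n}1_K$ is a probability density. Lemma~\ref{lem-map} with $p=g^{-n}$ gives
$$
\int\frac{\nabla g\cdot T}{g^{n+1}}\,dx\ge\int\frac{W(T)-\eta}{g^{n+1}}\,dx\ge0,
$$
and these integrals are finite because $T$ is bounded. As $W^*(\nabla g)\ge\nabla g\cdot T-W(T)$, the integral in~\eqref{conv} is at least $-\eta\int g^{-n-1}dx$. Now let $\eta\to0$.

For the last statement, convexity gives $W^*(\nabla W)=x\cdot\nabla W-W$ and $x\cdot\nabla W\ge W-W(0)$. The open convex set $\{W<W(0)\}$ has finite volume, hence is bounded. So~\eqref{dil} applies to $W^{-n}$, and the integral equals $-\frac1n\int x\cdot\nabla(W^{-n})\,dx-1=0$.
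\end{proof}

\subsection{The dimensional logarithmic Sobolev inequality}

The assumption $\He\ge R\,\Id$ will only be used in the form
\begin{equation}\label{unif}
V(y)-V(x)\ge\nabla V(x)\cdot(y-x)+\frac R2|y-x|^2.
\end{equation}

\begin{thm}[Dimensional logarithmic Sobolev inequality]\label{thm-LS}
If $\He\ge R\,\Id$ with $R>0$, then~\eqref{LS} holds for all $s>0$ and all compactly supported $\mathcal C^1$ functions $f\ge0$ with $\mu(f^2)=1$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem-map} to $p=f^2e^{-V}$ and $q=e^{-V}1_K/\mu(K)$, where $K$ is a ball. We have $-\nabla p=\rho\,p$, with $\rho=\nabla V-2\nabla f/f$ on $\{f>0\}$ and $\rho=0$ elsewhere. Also
$$
D:=\Ent_{dx}(p)-\Ent_{dx}(q)=\Ent_\mu(f^2)+\log\mu(K)+\int\big(V(T)-V\big)\,p\,dx.
$$
By~\eqref{keyent} and $e^t\ge1+t$, we have $s\int\rho\cdot T\,p\,dx\ge ne^{D/n+\log s}\ge n+D+n\log s$. Hence, by~\eqref{unif} and then~\eqref{dil},
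\begin{align*}
\Ent_\mu(f^2)+\log\mu(K)+n+n\log s
&\le\int\big[s\rho\cdot T-V(T)+V\big]\,p\,dx\\
&\le\int\Big[s\rho\cdot x+(s\rho-\nabla V)\cdot(T-x)-\frac R2|T-x|^2\Big]p\,dx\\
&\le ns+\frac1{2R}\int|\nabla V-s\rho|^2\,p\,dx.
\end{align*}
On $\{f>0\}$ we have $f(\nabla V-s\rho)=(1-s)f\nabla V+2s\nabla f$. Letting $K$ increase to $\R^n$ gives~\eqref{LS}.
\end{proof}

\section{Talagrand inequalities}\label{sec-T}

The same lemma, with $\mu$ as the source instead of the target, yields

\begin{thm}[Dimensional Talagrand inequality]\label{thm-T}
If $\He\ge R\,\Id$ with $R>0$, then~\eqref{T} holds for every probability measure $\nu$ with finite second moment.
\end{thm}

When $\nu(V)=+\infty$, the right-hand side of~\eqref{T} is understood as $+\infty$. Indeed $\nu(V)-H(\nu|\mu)$ stands for $-\Ent_{dx}(\nu)$, which is bounded above in terms of the second moment.

\subsection{Proof of Theorem~\ref{thm-T}}

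By~\eqref{unif}, the density $p=e^{-V}$ is bounded by a Gaussian function, so $V$ and $|x|^2$ are in $L^1(\mu)$. On each line $p$ increases and then decreases, so $\int|\partial_kp|\,dx_k=2\max_{x_k}p$, which is integrable in the other variables. Thus $\nabla p\in L^1$ and $\mu(\nabla V)=0$. Also $\mu(x\cdot\nabla V)=n$ by~\eqref{dil}, since $x\cdot\nabla V\ge V-V(0)\ge0$ for large $|x|$.

We may assume $\nu(V)<\infty$. For any pair $(X,Y)$ with marginal laws $\mu$ and $\nu$, \eqref{unif} gives
\begin{equation}\label{coupling}
\frac R2W_2^2(\mu,\nu)\le\frac R2\,\mathbb E|Y-X|^2\le\nu(V)-\mu(V)+n-\mathbb E\big[\nabla V(X)\cdot Y\big],
\end{equation}
provided that $\nabla V(X)\cdot Y$ is integrable. If $H(\nu|\mu)=+\infty$, take $X$ and $Y$ independent: the last term vanishes and we obtain~\eqref{T}. Otherwise $\nu$ has a density $q$ with $q\log q\in L^1$, and
$$
\Ent_{dx}(p)-\Ent_{dx}(q)=\nu(V)-\mu(V)-H(\nu|\mu).
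$$
If $q$ has bounded support, take $Y=T(X)$ with $T$ as in Lemma~\ref{lem-map}. Then $\mathbb E[\nabla V(X)\cdot Y]=-\int\nabla p\cdot T\,dx$, and~\eqref{T} follows from~\eqref{coupling} and~\eqref{keyent}.

For a general $q$, apply this to the normalized restriction $\nu_r$ of $\nu$ to $\{|y|\le r\}$, and let $r\to\infty$. By dominated convergence, $\nu_r(V)\to\nu(V)$ and $H(\nu_r|\mu)\to H(\nu|\mu)$. Moreover, leaving the mass of $\nu$ inside the ball in place and redistributing the rest according to $\nu_r$ shows that
$$
W_2^2(\nu,\nu_r)\le2\int_{|y|>r}|y|^2d\nu+2\,\nu(|y|>r)\int|y|^2d\nu_r\longrightarrow0.
$$
So both sides of~\eqref{T} pass to the limit. \qed

\subsection{Comparison with earlier proofs}

The passage from~\eqref{unif} to Talagrand and logarithmic Sobolev inequalities along a transport map is due to D.~Cordero-Erausquin~\cite{Co}. Keeping the exponential in~\eqref{keyent} is the idea of~\cite{BGG}. The Knothe map has been used for transport-entropy inequalities by B.~Klartag~\cite{Kl} and by Cordero-Erausquin and N.~Gozlan~\cite{CG}, among others. For smooth maps, \eqref{key} is the usual first step of the arguments of~\cite{Gr,CNV,BCFGG}.

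These works go through the equation $p=q(T)\det DT$ and an integration by parts for $\operatorname{div}T$. Both steps require either smoothness of $T$ or a differentiability theory for it. In Lemma~\ref{lem-map} they are replaced by the single line~\eqref{oned}, whose first equality is a case of W.~Hoeffding's covariance formula~\cite{Ho}. Optimality of $T$ plays no role, since~\eqref{T} is an upper bound on $W_2$.

\section{Brascamp-Lieb inequalities}\label{sec-BL}

\begin{thm}[Dimensional Brascamp-Lieb inequality]\label{thm-BL}
If $V$ is $\mathcal C^2$ and $\He>0$, then~\eqref{BL} holds for all compactly supported $\mathcal C^1$ functions $f$ with $\mu(f)=0$.
\end{thm}

\subsection{Brascamp-Lieb inequality via a triangular vector field}

Fix a cube $Q=[-r,r]^n$ containing the support of $f$. All the integrands in~\eqref{BL} vanish outside $Q$, so we work on $Q$ only.

\begin{lemma}\label{lem-field}
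There is a vector field $\xi=(\xi_1,\dots,\xi_n)$ on $Q$ such that
\begin{equation}\label{div}
f=\xi\cdot\nabla V-\operatorname{div}\xi
\end{equation}
and, for each $k$,
\begin{itemize}
\item[(i)] $\xi_k$ depends only on $x_1,\dots,x_k$ and vanishes when $x_k=\pm r$;
\item[(ii)] $\xi_k$ and $\partial_k\xi_k$ are $\mathcal C^1$ on $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m_k$ and $F_k$ be the integrals of $e^{-V}$ and $fe^{-V}$ over $(x_{k+1},\dots,x_n)\in[-r,r]^{n-k}$. Then $m_k$ is positive and $\mathcal C^2$, and $F_k$ is $\mathcal C^1$. We define the components in turn, so that
\begin{equation}\label{Ek}
F_k+\sum_{j\le k}\partial_j(m_k\xi_j)=0.
\end{equation}
For $k=0$ this is the assumption $\mu(f)=0$, and for $k=n$ it is~\eqref{div}. Given $\xi_1,\dots,\xi_{k-1}$, let
$$
G_k=F_k+\sum_{j<k}\partial_j(m_k\xi_j),\qquad\xi_k=-\frac1{m_k}\int_{-r}^{x_k}G_k(x_1,\dots,x_{k-1},t)\,dt.
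$$
Then~\eqref{Ek} holds. The $\xi_j$ with $j<k$ do not depend on $x_k$, so $\int_{-r}^rG_k\,dx_k$ is the left-hand side of~\eqref{Ek} at rank $k-1$, which is zero. This gives~(i). Finally $G_k$ is $\mathcal C^1$ by~(ii) for $j<k$, hence so are $\xi_k$ and $\partial_k\xi_k=-(G_k+\xi_k\partial_km_k)/m_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-BL}]
Write $M=\He$. Differentiating~\eqref{div} in the direction $\xi$ gives
\begin{equation}\label{diff}
\xi\cdot\nabla f=\xi\cdot M\xi+\sum_{j,k}\xi_j\big(\partial_j\xi_k\,\partial_kV-\partial_j\partial_k\xi_k\big).
\end{equation}
By~(ii) and Schwarz's theorem, $\partial_k\partial_j\xi_k$ exists and equals $\partial_j\partial_k\xi_k$. On the faces $x_k=\pm r$, the function $\xi_k$ and its tangential derivatives vanish, hence so does $\xi_j\partial_j\xi_k$ for every $j$. Integrating $\partial_k(\xi_j\,\partial_j\xi_k\,e^{-V})$ over $Q$ therefore gives
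$$
\int_Q\xi_j\big(\partial_j\xi_k\,\partial_kV-\partial_j\partial_k\xi_k\big)\,d\mu=\int_Q\partial_k\xi_j\,\partial_j\xi_k\,d\mu.
$$
For $j\ne k$, one of the two factors on the right is zero by~(i). Now $fe^{-V}=-\operatorname{div}(\xi e^{-V})$, so one more integration by parts and~\eqref{diff} yield
\begin{equation}\label{bochner}
\int_Qf^2d\mu=\int_Q\xi\cdot\nabla f\,d\mu=\int_Q\Big[\xi\cdot M\xi+\sum_k(\partial_k\xi_k)^2\Big]d\mu.
\end{equation}
Let $z=\xi-M^{-1}\nabla f$. Expanding $z\cdot Mz$ and using both equalities in~\eqref{bochner}, we find
\begin{equation}\label{deficit}
\int\nabla f\cdot M^{-1}\nabla f\,d\mu-\Var_\mu(f)=\int_Q\Big[z\cdot Mz+\sum_k(\partial_k\xi_k)^2\Big]d\mu.
\end{equation}
On the other hand, by~\eqref{div} and the Cauchy-Schwarz inequality in $\R^n\times\R^n$, at each point of $Q$
$$
\big(f-\nabla f\cdot M^{-1}\nabla V\big)^2=\Big(z\cdot\nabla V-\sum_k\partial_k\xi_k\Big)^2\le\Big[z\cdot Mz+\sum_k(\partial_k\xi_k)^2\Big]\big(\nabla V\cdot M^{-1}\nabla V+n\big).
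$$
Inserting this bound in~\eqref{deficit} proves~\eqref{BL}.
\end{proof}

\subsection{Comparison with the $L^2$ method}

Written in terms of the convex function $e^{V/n}$, inequality~\eqref{BL} is the endpoint $\beta=n$ of a variance inequality for densities $W^{-\beta}$, $\beta>n$. That inequality is due to S.~Bobkov and M.~Ledoux~\cite{BoL}, and its $L^2$ proof by Nguyen~\cite{Ng} is the closest predecessor of the argument above.

The $L^2$ method solves~\eqref{div} with a gradient field $\xi=\nabla u$; see~\cite[Sect.~2]{CLR} for a recent account. Then~\eqref{bochner} becomes the integrated Bochner formula, and~\eqref{deficit} becomes an identity which is derived formally in~\cite[App.~C]{BGG}, in connection with the work of G.~Harg\'e~\cite{Ha}. Finding $u$ requires elliptic theory, and in~\cite{Ng} also an approximation by smooth data on smooth domains.

The integration by parts is classical for arbitrary vector fields, and the symmetry of $D\xi$ only serves to ensure that $\operatorname{tr}[(D\xi)^2]\ge(\operatorname{div}\xi)^2/n$. This bound also holds when $D\xi$ is triangular, and within that class~\eqref{div} is solved by $n$ successive primitives. The resulting field is, formally, the derivative at $\varepsilon=0$ of the Knothe map from $\mu$ to $(1+\varepsilon f)\mu$ on $Q$. Triangular velocity fields are known in the dynamical description of Knothe maps (see~\cite{BHNZ} for instance), but we are not aware of an earlier use of them in the $L^2$ method.

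\end{document}
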